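\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\MK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Extension from Lists on a Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni conjectured that
  Vizing's theorem remains true when each edge of a matching is confined to
  two prescribed colours, and asked whether at least some larger constant
  would do. We show that no constant does. With $\Delta+1$ colours, lists of
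  size $\lfloor\Delta/4\rfloor$ on a matching can be too short, even in
  simple graphs of arbitrarily large girth. Moreover, for all fixed $s$ and
  $\Delta\ge4s$, it is NP-complete to decide whether given lists of size~$s$
  can be respected. In particular, extending a precoloured matching with
  $\Delta+1$ colours is NP-complete for every $\Delta\ge4$. In the other
  direction, lists of size $(2/3+o(1))\Delta$ suffice for matchings of
  pendant edges that cover the vertices of maximum degree.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with maximum degree $\Delta$. (Graphs are simple, unless
we call them multigraphs.) By Vizing's theorem~\cite{Viz64}, $G$ has a proper
edge-colouring from the palette $\MK=[\Delta+1]=\{1,\dots,\Delta+1\}$. We
study how much control one has over the colours that a given matching~$M$
receives.

An \emph{$s$-assignment on~$M$} gives each edge $e\in M$ a list
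$L(e)\subseteq\MK$ of size~$s$, and gives every other edge the list
$L(e)=\MK$. An \emph{$L$-colouring} is a proper edge-colouring in which every
edge has a colour from its list. Thus a $1$-assignment is a precolouring
of~$M$, and a $\Delta$-assignment forbids one colour on each edge of~$M$.

\begin{question}\label{q:main}\mbox{}\\*
  How large must~$s$ be to guarantee an $L$-colouring for every
  $s$-assignment~$L$ on a matching? For smaller~$s$, can the assignments
  that admit one be recognised efficiently?
\end{question}

\noindent
Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS} settled
the two extreme cases of the first part. They proved that $s=\Delta$ is always
enough \cite[Thm.~12]{EGHKPS}, and that $s=1$ is enough for $\Delta=3$ but for
no larger~$\Delta$ \cite[Thms.~8 and~14]{EGHKPS}. They proposed that a second
option on each edge already removes every obstruction.

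\begin{conjecture}[{Edwards et al.\ \cite[Conj.~26]{EGHKPS}}]
  \label{conj:two}\mbox{}\\*
  Suppose that a multigraph has maximum degree~$\Delta$ and maximum
  multiplicity~$\mu$. If the edges of a matching have lists of two colours
  from $[\Delta+\mu]$, and all other edges have the list $[\Delta+\mu]$, then
  the edges can be properly coloured from their lists.
\end{conjecture}

\noindent
They also asked whether this holds with some larger constant in place of two.

\subsection{Main Results}

Our first theorem refutes Conjecture~\ref{conj:two} and answers that question
in the negative. An edge is \emph{pendant} if one of its ends has degree~$1$.

\begin{theorem}\label{thm:false}\mbox{}\\*
  Let $s\ge1$, $\Delta\ge4s$ and $g\ge3$ be integers. There are a graph~$G$
  with maximum degree~$\Delta$ and girth at least~$g$, a matching~$M$ of
  pendant edges, and an $s$-assignment~$L$ on~$M$, such that $G$ has no
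  $L$-colouring. If $s\ge2$, then $M$ can be taken to cover all vertices of
  degree~$\Delta$.
\end{theorem}

\noindent
So the lists have to grow linearly with~$\Delta$. Conjecture~\ref{conj:two}
fails for every $\Delta\ge8$, and for $s=1$ the condition $\Delta\ge4s$ is best
possible. Our construction uses only two different lists on~$M$.

The same construction shows that, in this range, short lists on a matching can
imitate essentially arbitrary restrictions on the colours at each vertex
(Proposition~\ref{prop:simulate}). This answers the second part of
Question~\ref{q:main} for $s\le\Delta/4$.

\begin{theorem}\label{thm:np}\mbox{}\\*
  Fix integers $s\ge1$ and $\Delta\ge4s$. Given a graph with maximum
  degree~$\Delta$ and an $s$-assignment~$L$ on a matching, it is NP-complete
  to decide whether there is an $L$-colouring.
\end{theorem}

\noindent
The opening question of~\cite{EGHKPS} asks for conditions under which a
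precoloured matching extends within Vizing's bound. For $\Delta=3$ it always
does. By Theorem~\ref{thm:np} with $s=1$, for each $\Delta\ge4$ there is no
necessary and sufficient condition that can be tested in polynomial time,
unless $\mathrm{P}=\mathrm{NP}$.

\medskip
Our last result is positive, and concerns the kind of matching that occurs in
Theorem~\ref{thm:false}. A colour is \emph{missing} at a vertex if no edge at
that vertex has this colour. Suppose that $M$ consists of pendant edges and
covers all vertices of degree~$\Delta$. Then $G-M$ has maximum degree
$d=\Delta-1$, and the task is to colour $G-M$ from $[d+2]$ so that certain
vertices miss a colour from a given list.

\begin{theorem}\label{thm:long}\mbox{}\\*
  For every $\eps>0$ there is a $d_0$ such that the following holds for all
  $d\ge d_0$. Let $H$ be a graph with maximum degree at most~$d$, and give
  each vertex~$v$ a list $P(v)\subseteq[d+2]$ with
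  $|P(v)|\ge\bigl(\tfrac23+\eps\bigr)d$. Then $H$ has a proper edge-colouring
  from $[d+2]$ in which every vertex~$v$ misses a colour of~$P(v)$.
\end{theorem}

\noindent
For such matchings, then, almost a third of the palette may be forbidden on
each edge, where the result of~\cite{EGHKPS} allows a single colour.
Let $\sigma(d)$ be the least list size for which the conclusion of
Theorem~\ref{thm:long} always holds. Theorem~\ref{thm:false}, with
$\Delta=d+1$ and $s=\lfloor\Delta/4\rfloor$, and Theorem~\ref{thm:long} give
the following.

\begin{corollary}\label{cor:sigma}\mbox{}\\*
  For $d\ge7$ we have
  $\tfrac14(d+1)<\sigma(d)\le\bigl(\tfrac23+o(1)\bigr)d$.
\end{corollary}

\noindent
We do not settle the principal conjecture of~\cite{EGHKPS}, that every
precoloured \emph{induced} matching extends within Vizing's bound. The
matchings in our examples are not induced.

\subsection{Further Background}

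Most positive results on precoloured matchings restrict either the colours or
the distances. Berge and Fournier~\cite{BeFo91} proved that a matching extends
within Vizing's bound if all its edges have the same colour. Gir\~ao and
Kang~\cite{GiKa19} allowed arbitrary colours, provided that the precoloured
edges are at distance at least~$31$ from each other (at least~$9$ in a simple
graph). Cao, Chen, Jing, Qi and Shan~\cite{CCJQS} reduced the distance to~$3$
for multigraphs that have parallel edges. For bipartite multigraphs no
distance condition is needed \cite[Thm.~6]{EGHKPS}.

Alternatively one can enlarge the palette. Chen, Folz and Shan
\cite[Thm.~1.5]{CFS26} recently proved that with $\chi'(H)+3$ colours one
missing colour can be prescribed at every vertex of~$H$. Hence, in the setting
of Theorem~\ref{thm:long}, lists of size one suffice if there are $d+4$
colours. The List Colouring Conjecture would give the same with $d+3$ colours.
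Corollary~\ref{cor:sigma} shows how different the situation is with $d+2$.

The closest predecessor of Theorem~\ref{thm:false} is the example for $s=1$ in
\cite[Sec.~2]{EGHKPS}. It is based on the graph of Anstee and
Griggs~\cite{AnGr96} obtained by subdividing one edge of~$K_{t,t}$. We take
from that example the idea of putting different colours on pendant edges at
the two sides, and the final pigeonhole step. What is new is that the
subdivided edge imposes a constraint however long the two lists are, and that
these constraints add up when many copies share their subdividing vertex.

Extension of general edge-precolourings is known to be NP-complete for cubic
bipartite graphs with three colours, by Fiala~\cite{Fia03}, even in the planar
case, by Marx~\cite{Mar05}. There the palette has only~$\Delta$ colours and the
precoloured set is not required to be a matching. Finally, our proof of
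Theorem~\ref{thm:long} randomises the missing colours by Kempe changes along
reflections of a cyclic palette. We borrow this device from the parallel
edge-colouring algorithm of Chae et al.~\cite{CGH26}, and combine it with the
Local Lemma.

\section{Necessity of Long Lists}\label{sec:false}

Throughout this section and the next, we fix $s\ge1$ and $\Delta\ge4s$, and
put
\[k=\Delta+1,\qquad d=\Delta-1=k-2,\qquad\MK=[k].\]
We assemble graphs from \emph{gadgets}. A gadget is a graph together with a
matching of pendant edges that have lists of size~$s$, and some \emph{loose
edges}. A loose edge has only one end in the gadget, and its other end is
specified when the gadget is used. A \emph{colouring} of a gadget is a proper
colouring of all its edges, loose ones included, from~$\MK$ that respects the
lists.

Let $S$ and $S'$ be disjoint sets of $s$ colours. Take a $d$-regular bipartite
graph~$F$ with sides $A$ and~$B$, where $|A|=|B|=n$, and an edge~$ab$ with
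$a\in A$ and $b\in B$. Delete~$ab$, and add one loose edge at~$a$ and one
at~$b$. Then attach a pendant edge to every vertex of~$F$, with list~$S$ if
the vertex is in~$A$ and with list~$S'$ if it is in~$B$. We call the result an
\emph{$(S,S')$-link}. All vertices of~$F$ have degree~$\Delta$ in it. We write
$\alpha$ and~$\beta$ for the colours of the loose edges at $a$ and~$b$,
respectively.

\begin{lemma}\label{lem:link}\mbox{}\\*
  Let $T=S\cup S'$.
  \begin{itemize}
    \item[(a)] In every colouring of an $(S,S')$-link, $\alpha=\beta$, or
      $\alpha\in S'$, or $\beta\in S$.
    \item[(b)] Every pair $(\alpha,\beta)$ with $\alpha\in S'$ and
      $\beta\notin T$, or with $\beta\in S$ and $\alpha\notin T$, occurs in
      some colouring.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (a), let $m_c$ be the number of edges of $F-ab$ with colour~$c$, so that
  $\sum_cm_c=dn-1$. Each vertex of~$A$ has a colour of~$S$ on its pendant
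  edge, and so has at most $s-1$ other edges with colours in~$S$. Counting
  edges at their ends in~$A$, and arguing in the same way for $B$ and~$S'$, we
  obtain
  \[\sum_{c\in S}m_c\le(s-1)n-|\{\alpha\}\cap S|,\qquad
    \sum_{c\in S'}m_c\le(s-1)n-|\{\beta\}\cap S'|.\]
  Each of the $k-2s$ colours $c\notin T$ satisfies $m_c\le n$, and
  $m_c\le n-1$ if $c\in\{\alpha,\beta\}$. Since $2(s-1)+(k-2s)=d$, summing
  gives
  \begin{equation}\label{eq:count}
    |\{\alpha\}\cap S|+|\{\beta\}\cap S'|+|\{\alpha,\beta\}\setminus T|\le1.
  \end{equation}
  If $\alpha\ne\beta$, $\alpha\notin S'$ and $\beta\notin S$, then $\alpha$
  and~$\beta$ each contribute~$1$ to the left-hand side of~\eqref{eq:count},
  a contradiction.

  For (b), by symmetry we may assume that $\alpha\in S'$ and $\beta\notin T$.
  Choose $c\in S$. By K\H{o}nig's theorem, $F$ has a proper edge-colouring with
  the $d$ colours of $\MK\setminus\{c,\alpha\}$, and after permuting them
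  $ab$ has colour~$\beta$. Give colour~$c$ to the pendant edges at~$A$, and
  colour~$\alpha$ to those at~$B$. Once $ab$ is deleted, $\alpha$ is missing
  at~$a$ and $\beta$ is missing at~$b$, as required.
\end{proof}

\noindent
We now rule out the option $\alpha=\beta$ by joining both loose edges to the
same vertex. Given a set~$T$ of $2s$ colours, partition it into sets $S$
and~$S'$ of size~$s$. Take $2s-1$ disjoint $(S,S')$-links and a new
vertex~$z$, and make~$z$ the second end of all their loose edges. Attach
to~$z$ a pendant edge with list~$S$, and one loose edge, the \emph{output}.
We call the result a \emph{$T$-blocker}. It has no parallel edges, and $z$ has
degree $2(2s-1)+2=4s\le\Delta$.

\begin{lemma}\label{lem:blocker}\mbox{}\\*
  A $T$-blocker has a colouring with output colour~$\gamma$ if and only if
  $\gamma\notin T$.
\end{lemma}

\begin{proof}
  In any colouring, the two edges joining a link to~$z$ have different
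  colours. By Lemma~\ref{lem:link}(a), one of them has a colour in~$T$. The
  pendant edge at~$z$ also has a colour in~$T$. These $2s$ edges all meet~$z$,
  so they use all of~$T$, and the output colour lies outside~$T$.

  Conversely, let $\gamma\notin T$. Give the pendant edge at~$z$ a colour
  from~$S$, and allot the other $2s-1$ colours of~$T$ to the links, one each.
  Also allot to each link its own colour from
  $\MK\setminus(T\cup\{\gamma\})$, which is possible since $k-2s-1\ge2s$. By
  Lemma~\ref{lem:link}(b), each link can be coloured so that its two edges
  at~$z$ receive its two allotted colours. Then $\gamma$ is available for the
  output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
  There are $d$-regular graphs of girth at least~$g$~\cite{ErSa63}, and taking
  a bipartite double cover preserves both properties. Use such a bipartite
  graph as~$F$ in every link. Fix a set~$T$ of $2s$ colours, take $k-2s+1$
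  disjoint $T$-blockers, and join all their outputs to a new vertex~$w$. Call
  this graph~$G$, and let $M$ be the set of pendant edges that carry a list
  of size~$s$.

  No vertex meets two edges of~$M$, so $M$ is a matching. The degree of~$w$ is
  $\Delta+2-2s\le\Delta$, so $G$ has maximum degree~$\Delta$. Every vertex
  other than~$w$ is covered by~$M$, and $w$ has degree less than~$\Delta$ if
  $s\ge2$. Each cycle of~$G$ is a cycle of a copy of~$F$, possibly with the
  edge~$ab$ subdivided, so the girth is at least~$g$.

  By Lemma~\ref{lem:blocker}, in an $L$-colouring the $k-2s+1$ edges at~$w$
  would have distinct colours from $\MK\setminus T$. But this set has only
  $k-2s$ elements.
\end{proof}

\section{Simulating Arbitrary Precolourings}\label{sec:np}

We keep the notation of Section~\ref{sec:false}, and use $F=K_{d,d}$ in all
links, so that the gadgets have size bounded in terms of~$\Delta$.

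Let $i$ and~$j$ be distinct colours. For each $c\in\MK\setminus\{i,j\}$,
choose a set~$T_c$ of $2s$ colours that contains $i$ and~$j$ but not~$c$, and
take a $T_c$-blocker. Join the outputs of these $k-2$ blockers to a new
vertex~$w$, and attach a new loose edge to~$w$ as the output. We call the
result an \emph{$\{i,j\}$-selector}. The degree of~$w$ is $k-1=\Delta$.

\begin{lemma}\label{lem:selector}\mbox{}\\*
  An $\{i,j\}$-selector has a colouring with output colour~$\gamma$ if and
  only if $\gamma\in\{i,j\}$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:blocker}, the other $k-2$ edges at~$w$ avoid $i$ and~$j$,
  so they use all the remaining colours. Conversely, the $T_c$-blocker can be
  given output colour~$c$ for each~$c$, and then both $i$ and~$j$ are
  available.
\end{proof}

\begin{proposition}\label{prop:simulate}\mbox{}\\*
  Let $J$ be a graph in which each vertex~$v$ has a set $R(v)\subseteq\MK$
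  with $d_J(v)+|R(v)|\le\Delta$. If $s\ge2$, assume that no set $R(v)$ has
  size exactly~$1$. One can construct in linear time a graph $G\supseteq J$
  with maximum degree at most~$\Delta$, and an $s$-assignment~$L$ on a
  matching of pendant edges of~$G$, with the following property. A proper
  edge-colouring of~$J$ from~$\MK$ extends to an $L$-colouring of~$G$ if and
  only if every vertex~$v$ of~$J$ misses all colours of~$R(v)$ in it.
\end{proposition}

\begin{proof}
  If $R(v)=\{r_1,\dots,r_m\}$ with $m\ge2$, join to~$v$ the outputs of $m$ new
  selectors, for the pairs $\{r_1,r_2\},\dots,\{r_{m-1},r_m\},\{r_m,r_1\}$. (If
  $m=2$, these are two selectors for the same pair.) By
  Lemma~\ref{lem:selector}, the $m$ new edges at~$v$ must use exactly the
  colours of~$R(v)$, and they can do so, with colours $r_1,\dots,r_m$ in this
  order. If $|R(v)|=1$, then $s=1$, and we attach to~$v$ a pendant edge with
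  list~$R(v)$. If $R(v)$ is empty, we do nothing.

  In each case the degree of~$v$ becomes $d_J(v)+|R(v)|$. The attached gadgets
  are disjoint, and the edges with lists of size~$s$ form a matching. The
  statement follows.
\end{proof}

\noindent
For $s=1$, we may take $R(v)$ to be the set of colours on the precoloured edges
at~$v$, in any properly precoloured graph with maximum degree~$\Delta$, and
$J$ to consist of the uncoloured edges. So, for $\Delta\ge4$ and the palette
$[\Delta+1]$, precoloured matchings are as general as arbitrary precolourings.

To prove Theorem~\ref{thm:np}, we use the following result.

\begin{theorem}[Fiala~\cite{Fia03}]\label{thm:fiala}\mbox{}\\*
  Given a cubic bipartite graph in which some edges are precoloured from
  $\{1,2,3\}$, it is NP-complete to decide whether the precolouring extends to
  a proper edge-colouring from $\{1,2,3\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
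  The problem is clearly in NP. Take an instance of the problem in
  Theorem~\ref{thm:fiala}, with sides $U$ and~$W$. We may assume that the
  precolouring is proper. Let $J$ be the spanning subgraph formed by the
  uncoloured edges, and let $C(v)$ be the set of colours on the precoloured
  edges at~$v$. Recalling that $k\ge5$, set
  \[R(v)=\begin{cases}
    C(v)\cup\bigl(\MK\setminus\{1,2,3,4\}\bigr)&\text{if $v\in U$},\\
    C(v)\cup\bigl(\MK\setminus\{1,2,3,5\}\bigr)&\text{if $v\in W$}.
  \end{cases}\]
  Then $d_J(v)+|R(v)|=3+(k-4)=\Delta$. If $s\ge2$, then $k\ge9$ and
  $|R(v)|\ge5$. So Proposition~\ref{prop:simulate} applies, and it yields a
  graph~$G$ with maximum degree~$\Delta$ and an $s$-assignment~$L$.

  For each edge~$uw$ of~$J$ we have
  \[\MK\setminus\bigl(R(u)\cup R(w)\bigr)=
    \{1,2,3\}\setminus\bigl(C(u)\cup C(w)\bigr).\]
  Hence $G$ has an $L$-colouring if and only if the given precolouring
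  extends.
\end{proof}

\section{An Approach using Random Kempe Changes}\label{sec:long}

In this section we prove Theorem~\ref{thm:long}. We first colour the graph
with $d+1$ colours so that no vertex has too many neighbours whose missing
colour is unsuitable. We then use the last colour on a matching that repairs
all such vertices at once. We need two standard tools.

\begin{theorem}[Hoeffding~\cite{Hoe63}]\label{thm:hoeffding}\mbox{}\\*
  Let $Z$ be a constant plus a sum of at most $m$ independent random variables,
  each with values in an interval of length~$\ell$. Then
  $\Pr(Z\ge\mathbb{E}Z+\lambda)\le\exp\bigl(-2\lambda^2/(m\ell^2)\bigr)$ for
  all $\lambda>0$.
\end{theorem}

\begin{theorem}[Lov\'asz Local Lemma, see~\cite{AlSp16}]\label{thm:lll}\mbox{}\\*
  Suppose that each of finitely many events has probability at most~$p$ and is
  mutually independent of all but at most~$D$ of the others. If
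  $\mathrm{e}p(D+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

\noindent
In a proper edge-colouring of a $d$-regular graph from $[d+1]$, each
vertex~$v$ misses exactly one colour, which we denote by~$h(v)$.

\begin{lemma}\label{lem:spread}\mbox{}\\*
  Let $d$ be sufficiently large, let $H$ be a $d$-regular graph, and give each
  vertex~$v$ a set $Q(v)\subseteq[d+1]$ with $|Q(v)|\le q$. Then $H$ has a
  proper edge-colouring from $[d+1]$ in which every vertex has at most
  \[b=q+1+3\bigl\lceil4\log_2(d+1)\bigr\rceil\sqrt{d\ln d}\]
  neighbours~$u$ with $h(u)\in Q(u)$.
\end{lemma}

\begin{proof}
  Put $K=d+1$ and $t=\lceil4\log_2K\rceil$, and identify the palette
  with~$\mathbf{Z}_K$. A \emph{reflection} is a map $\pi\colon c\mapsto a-c$
  with $a\in\mathbf{Z}_K$. Let $A_\pi$ be the matrix that acts on functions
  $f\colon\mathbf{Z}_K\to\mathbf{R}$ by
  \[(A_\pi f)(c)=\tfrac12\bigl(f(c)+f(\pi(c))\bigr).\]
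  Let $I$ be the identity matrix, let $U$ be the $K\times K$ matrix with all
  entries~$1/K$, and write $\|\cdot\|$ for the Frobenius norm.

  \begin{claim}\label{cl:mix}
    \ There are reflections $\pi_1,\dots,\pi_t$ such that
    $\|A_{\pi_1}\cdots A_{\pi_t}-U\|^2\le K^{-3}$.
  \end{claim}

  \begin{proof}
    Each $A_\pi$ is an orthogonal projection with $A_\pi U=UA_\pi=U$, and the
    average of~$A_\pi$ over the $K$ reflections is $\frac12(I+U)$. Suppose
    that a matrix~$X$ satisfies $UX=0$. Then
    $\|A_\pi X\|^2=\operatorname{tr}(X^{\mathsf T}A_\pi X)$ has average
    $\frac12\|X\|^2$. So some~$\pi$ satisfies
    $\|A_\pi X\|^2\le\frac12\|X\|^2$, and again $UA_\pi X=0$. Start with
    $X=I-U$, for which $\|X\|^2=K-1$, and choose $\pi_t,\dots,\pi_1$ in turn.
    The resulting matrix is $A_{\pi_1}\cdots A_{\pi_t}-U$, and its squared norm
    is at most $K2^{-t}\le K^{-3}$.
  \end{proof}

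  \noindent
  For each vertex~$u$, let $f_{u,t}$ be the indicator function of~$Q(u)$, and
  set $f_{u,i-1}=A_{\pi_i}f_{u,i}$ for $i=t,\dots,1$. All these functions take
  values in $[0,1]$. By Claim~\ref{cl:mix} and the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:start}
    f_{u,0}(c)\le\frac{|Q(u)|}{K}+K^{-3/2}\sqrt K\le\frac{q+1}{K}
    \qquad\text{for every colour~$c$.}
  \end{equation}
  Put $\lambda=3\sqrt{d\ln d}$.

  \begin{claim}\label{cl:round}
    \ For each $i\in\{0,\dots,t\}$ there is a proper edge-colouring of~$H$
    from~$\mathbf{Z}_K$, with missing colours~$h_i$, such that every vertex~$w$
    satisfies
    \[\sum_{u\in N(w)}f_{u,i}\bigl(h_i(u)\bigr)\le q+1+i\lambda.\]
  \end{claim}

  \begin{proof}
    For $i=0$, take any colouring given by Vizing's theorem and
    apply~\eqref{eq:start}. Now let $i\ge1$, and start from the colouring
    for~$i-1$.

    The reflection~$\pi_i$ splits the colours it does not fix into disjoint
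    pairs $\{c,\pi_i(c)\}$. For each pair, consider the components of the
    subgraph formed by the edges with these two colours. Let $\mathcal{P}$ be
    the collection of all such components that are paths, over all pairs. For
    each path in~$\mathcal{P}$ independently, exchange its two colours with
    probability~$\frac12$. The result is a proper edge-colouring; let $h_i$
    denote its missing colours.

    Recall that each vertex~$u$ misses exactly one colour. If $\pi_i$ fixes
    $h_{i-1}(u)$, then $u$ is not an end of any path in~$\mathcal{P}$, and
    $h_i(u)=h_{i-1}(u)$. Otherwise $u$ is an end of exactly one path
    in~$\mathcal{P}$, and $h_i(u)$ is $\pi_i(h_{i-1}(u))$ or $h_{i-1}(u)$
    according to whether or not the colours on that path are exchanged. In
    both cases
    \[\mathbb{E}f_{u,i}\bigl(h_i(u)\bigr)=f_{u,i-1}\bigl(h_{i-1}(u)\bigr).\]
    Hence $Z_w=\sum_{u\in N(w)}f_{u,i}(h_i(u))$ has expectation at most
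    $q+1+(i-1)\lambda$.

    Group the non-constant terms of~$Z_w$ by the path that determines them.
    There are at most $d$ groups, they are independent, and each has at most
    two terms. By Theorem~\ref{thm:hoeffding}, the event
    $Z_w\ge\mathbb{E}Z_w+\lambda$ has probability at most
    $\exp(-\lambda^2/(2d))=d^{-9/2}$.

    This event depends on the choices made for at most $d$ paths. However long
    a path is, it affects the missing colours only at its two ends, and so it
    affects~$Z_{w'}$ for at most $2d$ vertices~$w'$. Thus each event is
    mutually independent of all but at most $2d^2$ others. Since
    $\mathrm{e}\,d^{-9/2}(2d^2+1)\le1$ for large~$d$, Theorem~\ref{thm:lll}
    gives an outcome in which none of the events occurs.
  \end{proof}

  \noindent
  The case $i=t$ of Claim~\ref{cl:round} is the statement of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
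  We may assume that $\eps<\frac13$. We may also assume that $H$ is
  $d$-regular. Indeed, $H$ is a subgraph of a $d$-regular graph, the new
  vertices can be given the list $[d+2]$, and a missing colour remains missing
  when edges are deleted.

  Set $Q(v)=[d+1]\setminus P(v)$ and $q=\bigl(\frac13-\eps\bigr)d+2$, so that
  $|Q(v)|\le q$. Let $\varphi$ be the colouring given by
  Lemma~\ref{lem:spread}. Since $b=q+o(d)$, for large~$d$ we have
  \begin{equation}\label{eq:hall}
    d-q-b\ge b.
  \end{equation}
  Call a vertex~$v$ \emph{bad} if $h(v)\in Q(v)$, and \emph{good} otherwise.
  Let $H'$ be the bipartite subgraph of~$H$ formed by the edges~$vu$ such that
  $v$ is bad, $u$ is good and $\varphi(vu)\notin Q(v)$.

  Of the $d$ edges at a bad vertex~$v$, at most~$q$ have a colour in~$Q(v)$
  and at most~$b$ lead to a bad vertex. By~\eqref{eq:hall}, every bad vertex
  has degree at least~$b$ in~$H'$. Every good vertex has degree at most~$b$
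  in~$H'$. By Hall's theorem, $H'$ has a matching~$N$ that covers all bad
  vertices.

  Recolour the edges of~$N$ with the unused colour $d+2$. The colouring stays
  proper. A good vertex~$u$ still misses $h(u)\in P(u)$. A bad vertex~$v$ now
  misses the former colour of its edge in~$N$, and this colour lies in~$P(v)$.
\end{proof}

\section{Conclusion}

The constant $\frac14$ arises in a simple way. A link takes up two edges at the
vertex to which it is attached, and one of the two must have a colour from a
set of size~$2s$. A vertex has room for about $\Delta/2$ links, so these
demands can clash as long as $2s$ is below about $\Delta/2$. We know of no
obstruction for longer lists.

\begin{question}\label{q:quarter}\mbox{}\\*
  Is $\sigma(d)=\bigl(\frac14+o(1)\bigr)d$?
\end{question}

\noindent
Our proof of Theorem~\ref{thm:long} relies on the matching being pendant and
covering the vertices of maximum degree. For a general matching, the smallest
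list size that always suffices exceeds $\Delta/4$ by Theorem~\ref{thm:false},
and is at most~$\Delta$ by \cite[Thm.~12]{EGHKPS}. We suggest the following
replacement for Conjecture~\ref{conj:two} in the case of simple graphs.

\begin{conjecture}\label{conj:new}\mbox{}\\*
  There is a constant $c<1$ such that, for every graph with sufficiently large
  maximum degree~$\Delta$ and every $s\ge c\Delta$, each $s$-assignment~$L$ on
  a matching admits an $L$-colouring.
\end{conjecture}

\end{document}
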